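\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Aff}{Aff}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Real}{Re}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\tr}{tr}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\g}{\mathfrak{g}}
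\newcommand{\h}{\mathfrak{h}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\q}{\mathfrak{q}}
\newcommand{\s}{\mathfrak{s}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title{Deformation invariance of the tautness of Riemannian foliations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Deformation theory, Riemannian foliations, tautness, \'Alvarez class, transversely K\"ahler foliations}
\subjclass[2020]{Primary: 53C12; Secondary: 57R30, 32G07}

\begin{abstract}
Nozawa's stability theorem for Sasakian metrics rests on the fact that a taut Riemannian flow stays taut under deformation. He asked whether this is true for all Riemannian foliations of closed manifolds. We prove that it is, with no condition on the dimension, the codimension, the structure Lie algebra or the fundamental group. The proof combines a vanishing theorem for the twisted cohomology of Lie foliations with a rigidity theorem for determinants of affine representations. It follows that homological orientability, and with it the Kodaira--Akizuki--Nakano vanishing theorem, persists in every family of transversely K\"ahler foliations.
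\end{abstract}
\maketitle

\tableofcontents

\section{Introduction}

\subsection{Invariance of tautness}
A foliation is \emph{taut} if its leaves are minimal submanifolds for some Riemannian metric. For a Riemannian foliation of a closed manifold, tautness is the condition under which the basic cohomology satisfies Poincar\'e duality. The basic complex varies discontinuously in families, and this is the main obstacle to a transverse Kodaira--Spencer theory. In the proof of the stability theorem for Sasakian metrics~\cite{N14} it is overcome by the invariance of tautness for Riemannian flows. Nozawa asked whether this invariance holds for leaves of any dimension~\cite[Question~5]{N12}. Our main result answers the question.

Let $M$ be a closed connected manifold, and let $\{\F^t\}_{t\in T}$ be a smooth family of Riemannian foliations of $M$ over a connected open subset $T$ of $\R^\ell$.

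\begin{theorem}\label{thm:main}
If $\F^t$ is taut for one $t$ in $T$, then $\F^t$ is taut for every $t$ in $T$.
\end{theorem}

\noindent A Riemannian foliation $\F$ is taut if and only if its \'Alvarez class $\xi(\F)\in H^1(M;\R)$ vanishes~\cite{A92}. Nozawa proved that $\xi(\F^t)$ is continuous in $t$, so the taut parameters form a closed set~\cite{N12}. He obtained Theorem~\ref{thm:main} when $\pi_1M$ is polycyclic or the foliations have polynomial growth, which covers flows. In those cases the periods of $\xi(\F^t)$ are logarithms of algebraic integers~\cite{N10}, and so they cannot move.

The difficulty in general is that the \'Alvarez class does move, as families of solvable Lie foliations due to Meigniez show~\cite{Me}. We have to prove that it cannot move to zero. Moreover the structure Lie algebra may change with $t$, and it need not be solvable. We deal with this by finding a subspace of the first cohomology that depends only on a manifold and contains all possible motions of the class.

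\subsection{Rigidity of the \'Alvarez class}
The same proof gives the following for arbitrary families, taut or not.

\begin{theorem}\label{thm:rigid}
\begin{enumerate}
\item No difference $\xi(\F^t)-\xi(\F^{t'})$ is represented by a nowhere vanishing closed $1$-form.
\item If the structure Lie algebra of every $\F^t$ is unimodular, then $\xi(\F^t)$ is independent of $t$.
\end{enumerate}
\end{theorem}

\subsection{A vanishing theorem for Lie foliations}
Let $x\colon\pi_1M\to\Aff(\C^r)$ be an affine representation. We write $V_x$ for its linear part, $\Delta_x=\det V_x$, and $P_x$ for the $\pi_1M$-module of polynomial functions on the affine space. A rational representation $E$ of $\GL_r(\C)$ has \emph{degree} $k$ if each scalar $z$ acts by $z^k$. Its composite with $V_x$ is denoted by $E(V_x)$.

\begin{definition}\label{def:adm}
We call $x$ \emph{admissible} if for every finite dimensional complex representation $W$ of $\pi_1M$ there is an integer $m\geq1$ such that, for all $E$,
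\begin{align}
H^*(M;W\otimes E(V_x))&=0 &&\text{if } |\deg E|>m, \tag{A1}\label{A1}\\
H^*(M;W\otimes E(V_x)\otimes P_x)&=0 &&\text{if } \deg E>m. \tag{A2}\label{A2}
\end{align}
\end{definition}

Let $V$ be a real vector space. We call a subalgebra $\h\subset\mathfrak{gl}(V)$ \emph{dilating} if $V$ is a semisimple $\h$-module, the eigenvalues of each central element of $\h$ have a common real part, and this real part is not always zero.

\begin{theorem}\label{thm:van}
Let $M$ be the total space of a fiber bundle with closed connected fiber $N$. Let $x\colon\pi_1M\to\Aff(V)$ be a representation whose restriction to $\pi_1N$ is the holonomy of a Lie $(\h\ltimes V)$-foliation of $N$, where $\h$ is dilating. Then the complexification of $x$ is admissible.
\end{theorem}

\noindent The essential assertion is \eqref{A2}. Its proof uses the exponential distortion of $V$ in the transverse group.

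\subsection{Rigidity of determinants of affine representations}
Let $\Lambda(M)\subset H^1(M;\R)$ be the $\Q$-span of the classes $\log|\Delta_x|$, where $x$ runs over the admissible representations of all ranks. We call $\zeta\in H^1(M;\R)$ \emph{fiberwise nonsingular} if $M$ is the total space of a fiber bundle with closed connected fiber $N$ such that $\zeta|_N$ is represented by a nowhere vanishing closed $1$-form. The case $N=M$ is allowed.

\begin{theorem}\label{thm:det}
There is a linear subspace $S(M)\subset H^1(M;\R)$ that contains no fiberwise nonsingular class and such that the image of $\Lambda(M)$ in $H^1(M;\R)/S(M)$ is countable.
\end{theorem}

\noindent Theorems~\ref{thm:main} and~\ref{thm:rigid} are deduced as follows. By Molino theory and Theorem~\ref{thm:van}, the \'Alvarez class lifted to a suitable cover $M'$ of the frame bundle lies in $\Lambda(M')$ up to a countable ambiguity. By continuity it is constant modulo $S(M')$. If the structure Lie algebra is not unimodular, the class is fiberwise nonsingular and so cannot lie in $S(M')$. If the structure Lie algebra is unimodular, the class lies in a fixed countable set.

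Several tools in the proofs are classical. Lemma~\ref{lem:nov} is Novikov's vanishing argument (see~\cite{Fa}). Lemma~\ref{lem:fred} combines a smoothing operator in the manner of Sarkaria~\cite{Sa} with the quasi-compactness estimate used for transfer operators (see~\cite{He}). Lemma~\ref{lem:poly} is a form of the Spencer and Bernstein--Gelfand--Gelfand resolutions. The use of valuations follows Bieri and Groves~\cite{BG}.

\subsection{Stability of homological orientability}
A transversely K\"ahler foliation of complex codimension $n$ is \emph{homologically orientable} if $H^{2n}_b(M/\F)\neq0$. This is equivalent to tautness~\cite{Ma,A92}, and it is the hypothesis of the Kodaira--Akizuki--Nakano theorem of~\cite[Theorem~1.3]{N14}. Hence Theorem~\ref{thm:main} gives

\begin{corollary}
In a smooth family of transversely K\"ahler foliations of $M$ of complex codimension $n$ over $T$, either every member is homologically orientable or none is. In the first case $H^{p,q}_b(M/\F^t,E)=0$ for every $t$, every positive $\F^t$-fibered Hermitian holomorphic line bundle $E$, and $p+q>n$.
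\end{corollary}

\section{Riemannian foliations and twisted cohomology}

\subsection{Families and the \'Alvarez class}\label{sec:fam}
A \emph{smooth family of Riemannian foliations} is a foliation of $M\times T$ whose leaves lie in the slices $M\times\{t\}$, together with a smooth family of transverse metrics on the slices. We use the following facts.
\begin{enumerate}
\item[(F1)] $\F$ is taut if and only if $\xi(\F)=0$ \cite[Theorem~6.4]{A92}.
\item[(F2)] $\xi(\F^t)$ is continuous in $t$ \cite[Theorem~1]{N12}.
\item[(F3)] The \'Alvarez class of the lift of $\F$ to a finite cover, or to the transverse orthonormal frame bundle, is the pullback of $\xi(\F)$ \cite{N10,N12}. The lift to the frame bundle is transversely parallelizable~\cite{Mo}.
\end{enumerate}

\subsection{Lie foliations and Molino's sheaf}\label{sec:molino}
A \emph{Lie $\g$-foliation} of $N$ is given by a pointwise surjective $\g$-valued $1$-form $\omega$ with $d\omega+\frac12[\omega,\omega]=0$. Let $G$ be the simply connected group of $\g$. Then $\omega$ integrates to a developing submersion $D\colon\widetilde N\to G$, equivariant for a holonomy homomorphism $h\colon\pi_1N\to G$.

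Let $\F$ be a transversely parallelizable foliation of $M$. By Molino's theorem~\cite{Mo}, the leaf closures are the fibers of a fiber bundle, and $\F$ restricts on a fiber $N$ to a Lie $\g$-foliation. We call $\g$ the \emph{structure Lie algebra}. Molino's commuting sheaf is locally constant, and its monodromy is a homomorphism $\mu\colon\pi_1M\to\Aut(\g)$ with the following properties.
\begin{enumerate}
\item[(F4)] The restriction of $\mu$ to $\pi_1N$ is $\Ad\circ h$. For each $\gamma\in\pi_1M$ there is a diffeomorphism $f$ of $N$ with a lift $\widetilde f$ such that $D\circ\widetilde f=a\circ D$, where $a$ is the automorphism of $G$ with differential $\mu(\gamma)$ (see \cite{Mo} and \cite[Section~2]{N10}).
\item[(F5)] $\xi(\F)=\log|\det\mu|$ (\cite{A96}; see also \cite[Section~3]{N10}).
\end{enumerate}
Other conventions change (F5) by a universal nonzero factor, which plays no role below.

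\subsection{Twisted cohomology}\label{sec:tw}
The groups $H^*(M;W)$ are computed by $\Hom_{\pi_1M}(C_*(\widetilde M),W)$, where $C_*(\widetilde M)$ is a finite complex of finitely generated free modules. So they commute with direct limits in $W$. If $N$ is the fiber of a bundle with total space $M$ and $H^*(N;W)=0$, then $H^*(M;W)=0$ by the Leray spectral sequence.

For an algebraic family of finite dimensional representations over an irreducible variety, the condition $H^*(M;W)\neq0$ is Zariski closed. Vanishing at one point therefore implies vanishing at the generic point. Nonvanishing at the generic point implies nonvanishing at every point, with values in any field. We refer to these facts as \emph{semicontinuity}.

\begin{lemma}\label{lem:nov}
Let $\zeta\in H^1(N;\R)$ be represented by a nowhere vanishing closed $1$-form on a closed manifold $N$. There is a finite set $\Phi\subset\pi_1N$, with $\zeta\leq-1$ on $\Phi$, with the following property. Let $W$ be a matrix representation over a nonarchimedean valued field. If all entries of $W(\gamma)$ have positive valuation for all $\gamma\in\Phi$, then $H^*(N;W)=0$.
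\end{lemma}

\begin{proof}
Flow for a long time along a vector field on which the form equals $-1$, and take a cellular approximation. This gives an equivariant chain map $f$ of $C_*(\widetilde N)$, homotopic to the identity, whose matrix involves only elements $\gamma$ with $\zeta(\gamma)\leq-1$. Let $\Phi$ be the set of these elements. On cochains with values in $W$, the matrix of $f$ has entries of positive valuation. So $1-f$ is invertible as well as null-homotopic.
\end{proof}

\section{A vanishing theorem for Lie foliations}

Throughout this section $\h\subset\mathfrak{gl}(V)$ is dilating and $\g=\h\ltimes V$. We fix a Lie $\g$-foliation of a closed connected manifold $N$ with form $\omega$, and a flat complex vector bundle $W$ over $N$.

\subsection{Leafwise complexes}
For a subalgebra $\q\subset\g$, the plane field $\omega^{-1}(\q)$ is tangent to a foliation $\F_\q$. A finite dimensional complex $\q$-module $(R,\rho)$ defines a flat connection $d+\rho(\omega)$ along $\F_\q$. Let $C(\q,R)$ be the complex of smooth leafwise forms of $\F_\q$ with values in $W\otimes R$, and let $H(\q,R)$ be its cohomology. In particular $H(\g,R)=H^*(N;W\otimes R)$, where $\pi_1N$ acts on $R$ through the holonomy.

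For $\q'\subset\q$, filter $C(\q,R)$ by the powers of the ideal of forms vanishing on $\F_{\q'}$. Up to a shift of degree, the graded pieces are
\begin{equation}\label{eq:HS}
C\big(\q',R\otimes\wedge^b(\q/\q')^*\big),\qquad b\geq0.
\end{equation}

Choose a linear map $X\mapsto\widetilde X$ from $\g$ to vector fields on $N$ with $\omega(\widetilde X)=X$. Let $\varphi^X_t$ be the flow of $\widetilde X$. The Maurer--Cartan equation gives
\begin{equation}\label{eq:flow}
(\varphi^X_t)^*\omega=e^{-t\ad X}\omega .
\end{equation}

\subsection{Foliations with contracting holonomy}

\begin{lemma}\label{lem:fred}
There is a constant $h_0>0$ with the following property. Let $X\in\q$ be such that all eigenvalues of $\ad X$ on $\g/\q$ have positive real part. Let $R$ be a finite dimensional $\q$-module.
\begin{enumerate}
\item $H(\q,R)$ is finite dimensional. Every linear form on it is induced by a functional on $C(\q,R)$ that vanishes on coboundaries and is continuous for some $C^k$ norm.
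\item If all eigenvalues of $X$ on $R$ have real part less than $-h_0|X|$, then $H(\q,R)=0$.
\item Let $\varepsilon$ be a real character of $\q$ with $\varepsilon(X)\neq0$. Give $C(\q,R)[[\sigma]]$ the differential $d_\sigma=d+\sigma\,\varepsilon(\omega)\wedge$. Then multiplication by some power of $\sigma$ is null-homotopic.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $Y_1,\dots,Y_l$ be vector fields spanning $T\F_\q$. For $s\in\R^l$ let $g_s$ be the time one map of $\sum s_aY_a$, and put $f(x,s)=\varphi^X_t(g_s(x))$. Pull back forms by $f(\cdot,s)$, using parallel transport along the two flow lines. Then average against a smooth probability density supported in a small ball of $\R^l$. This gives a chain map
\[
(K\beta)(x)=\int A(x,s)\,\beta(f(x,s))\,ds ,
\]
where $A$ is smooth and compactly supported in $s$. By Cartan's formula $1-K=dQ+Qd$, with $Q$ bounded on each space $C^k$.

By \eqref{eq:flow} we can take $t$ so large, and then the ball so small, that every $f(\cdot,s)$ contracts the normal bundle of $\F_\q$ by a factor $\theta<1$. We can also assume that $s\mapsto f(x,s)$ is a submersion into the leaf through $x$. Put $a=\sup_x\int|A|\,ds$.

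For a vector field $w$ write $\partial_wf=\partial_bf+\nu$. Here $\partial_b$ is a derivative in the variable $s$ with smooth coefficients, and $\nu$ is orthogonal to the leaves with $|\nu|\leq\theta|w|$. Integration by parts in $s$ gives
\[
\nabla_w(K\beta)=\int A\,(\nabla_\nu\beta)(f)\,ds+\int A'\,\beta(f)\,ds
\]
with a smooth kernel $A'$. Repeating this $k$ times, we get
\[
\|K\beta\|_{C^k}\leq a\theta^k\|\beta\|_{C^k}+C_k\|\beta\|_{C^{k-1}} .
\]
Take $k$ so large that $a\theta^k<1/4$. Since $C^k\to C^{k-1}$ is compact, $1-zK$ has closed range and finite dimensional kernel on $C^k$ for $|z|<2$. By continuity in $z$ it is Fredholm of index zero. By the analytic Fredholm theorem, $C^k=\mathcal E\oplus\mathcal E'$, where $\mathcal E=\ker(1-K)^n$ is finite dimensional, $\mathcal E'=\operatorname{im}(1-K)^n$, and $n$ is large. The operator $1-K$ is bijective on $\mathcal E'$.

The index is zero for all large $k$, and $C^{k+1}$ is dense in $C^k$. So the kernels of the powers of $1-K$ do not depend on $k$. Hence $\mathcal E$ consists of smooth forms, and the decomposition restricts to a decomposition of the complex $C(\q,R)$. The second summand is acyclic, because $1-K$ is bijective and null-homotopic on it. This proves (1).

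As the ball shrinks, $a$ is bounded by $Ce^{h_0|X|t}\|e^{t\rho(X)}\|$. Here $h_0$ controls the growth of the flows on forms and on $W$, and $C$ is independent of $t$. Under the hypothesis of (2) we can therefore arrange $a<1$. Then $\mathcal E=0$, which proves (2).

For $\sigma\in\C$, the same construction for $d_\sigma$ gives entire families $K(\sigma)$ and $Q(\sigma)$. The kernel $A$ is multiplied by $\exp(\sigma\int\varepsilon(\omega))$, and the integral is close to $t\varepsilon(X)$. So $\|K(\sigma_0)\|_{C^0}<1$ for some real $\sigma_0$. On a disc containing $0$ and $\sigma_0$, the operators $1-K(\sigma)$ are Fredholm of index zero on $C^k$ for all large $k$, and $1-K(\sigma_0)$ is invertible. Thus $(1-K(\sigma))^{-1}$ is meromorphic. Its pole order $n$ at $0$ is independent of $k$. The Taylor series of $\sigma^n(1-K(\sigma))^{-1}Q(\sigma)$ is the homotopy required in (3).
\end{proof}

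\subsection{A flag of subalgebras}
The algebra $\h$ is reductive. Choose a central element $Z$ whose eigenvalues on $V$ have real part $1$. Let $\p$ be a minimal parabolic subalgebra of $\h$. It contains $Z$. It also contains an element $X_0$ such that $\ad X_0$ has positive eigenvalues on $\h/\p$ (see~\cite{Kn}).

Take a composition series $0=V_0\subset\dots\subset V_e=V$ of the real $\p$-module $V$, and put $\q_i=\p\ltimes V_i$. On a factor $U=V_{i+1}/V_i$ the nilradical of $\p$ acts trivially and the split part acts by real scalars. The remaining part acts by scalars plus the Lie algebra of a compact group. So there are an inner product on $U$ and a character $\varepsilon\colon\p\to\R$ with $\varepsilon(Z)=1$ such that
\begin{equation}\label{eq:conf}
Y-\varepsilon(Y)\ \text{ is skew-symmetric on $U$ for every $Y\in\p$.}
\end{equation}

By a \emph{module of weight $a$} we mean a finite dimensional complex module over $\p$ or $\h$ on which all eigenvalues of $Z$ have real part $a$. We let $V$ act trivially on it. For small $\eta>0$, Lemma~\ref{lem:fred} applies to every $\q_i$ with $X=Z+\eta X_0$. It also applies to $\q_e$ with $X=-Z+\eta X_0$. We may choose $\eta$ after the module. So part (2) of the lemma gives a constant $m_0$ such that, for $R$ of weight $a$,
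\begin{align}
H(\q_i,R)&=0\quad\text{for all $i$, if } a<-m_0, \label{eq:neg}\\
H(\q_e,R)&=0\quad\text{if } a>m_0. \label{eq:top}
\end{align}
By \eqref{eq:HS} with $\q'=\p=\q_0$, we also have $H(\h,R)=0$ if $a<-m_0$.

\subsection{Polynomial coefficients}
Let $(\q,\q^+)$ be $(\q_i,\q_{i+1})$ or $(\h,\g)$. Then $\q^+$ acts affinely on $U=\q^+/\q$, and $\q$ is the stabilizer of $0$. Let $P$ be the module of complex polynomials on $U$, and $P^n$ the submodule of those of degree less than $n$.

\begin{lemma}\label{lem:poly}
Let $R$ be a module of some weight. For large $n$, restriction to $\F_\q$ and evaluation at $0$ define an isomorphism
\[
\ev\colon H(\q^+,R\otimes P^n)\longrightarrow H(\q,R).
\]
\end{lemma}

\begin{proof}
Filter the complex by the sum $w$ of the polynomial degree and the degree $b$ of \eqref{eq:HS}. The $w$-th graded piece is $C(\q,R\otimes K_w)$, where
\[
K_w=\bigoplus_{j+b=w,\ j<n}\Sym^jU^*\otimes\wedge^bU^*
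\]
carries the polynomial de Rham differential. We have $K_0=\C$, and $\ev$ is the projection to this piece. The complex $K_w$ is exact for $0<w<n$. For $w\geq n$ its terms have weight $-w$, so the piece is acyclic for large $n$ by \eqref{eq:neg} and the remark after it.
\end{proof}

\subsection{Vanishing in positive weights}

\begin{proposition}\label{prop:pos}
$H(\q_i,R)=0$ for every $i$ and every module $R$ of weight greater than $m_0$.
\end{proposition}

\begin{proof}
We use descending induction on $i$, starting from \eqref{eq:top}. Put $\q=\q_i$, $\q^+=\q_{i+1}$ and $u=\dim U$. Extend the character $\varepsilon$ of \eqref{eq:conf} by zero on $V$. We write $\varepsilon$ also for the leafwise closed form $\varepsilon(\omega)$. Suppose that the assertion holds for $\q^+$ and fails for $\q$.

\smallskip\noindent
\emph{Step 1: a class that is a derivative of every order.}
Let $\widehat H(\q,R)$ be the cohomology of $(C(\q,R)[[\sigma]],d_\sigma)$. Put
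\[
G(R)=\varinjlim_n\widehat H(\q^+,R\otimes P^n).
\]
A map of such power series complexes is a quasi-isomorphism if it is one modulo $\sigma$. So Lemma~\ref{lem:poly} gives $G(R)\cong\widehat H(\q,R)$. This group is nonzero whenever $H(\q,R)$ is, by the exact sequence for multiplication by $\sigma$.

Let $\nu$ be the largest degree such that $G^\nu(R)\neq0$ for some $R$ of weight greater than $m_0$. Consider the exact Koszul sequence of $\q^+$-modules
\[
0\to\wedge^uU\to\wedge^uU\otimes P\to\dots\to U\otimes P\xrightarrow{\ \partial\ }P\to0,
\]
where $\partial$ is differentiation. Tensor it with any $R$ of weight greater than $m_0$. The first term is acyclic by the induction hypothesis. The other terms have no cohomology above degree $\nu$. Hence $\partial\colon G^\nu(R\otimes U)\to G^\nu(R)$ is surjective. By iteration,
\begin{equation}\label{eq:surj}
\partial^j\colon G^\nu(R\otimes U^{\otimes j})\longrightarrow G^\nu(R)\quad\text{is surjective for all $j$.}
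\end{equation}

Fix $R$ and a nonzero class $g\in G^\nu(R)$. By Lemma~\ref{lem:fred}(3), some power $\sigma^{n_0}$ kills $\widehat H(\q,R)$. So $\ev g$ remains nonzero with coefficients in the finite dimensional module $R[[\sigma]]/\sigma^{n_0}$. By Lemma~\ref{lem:fred}(1) there is a $C^k$-continuous functional $\Theta$ that kills $d_\sigma$-coboundaries and has $\Theta(\ev g)=1$. The integer $k$ is now fixed.

Put $\q'=\q\cap\ker\varepsilon$, and define $\Theta'(b)=\Theta(\varepsilon\wedge b)$ for $b\in C^{\nu-1}(\q',R)$. This functional is well defined and $C^k$-continuous. It kills coboundaries, because $\varepsilon\wedge db=-d_\sigma(\varepsilon\wedge b)$.

Given $j$, use \eqref{eq:surj} to write $g=\partial^j[\beta]$, where $\beta$ has coefficients in $R\otimes U^{\otimes j}\otimes P^n$ for some $n$. By Lemma~\ref{lem:fred}(3), $\beta=d_\sigma\sum_l b_l\sigma^l$ for a Laurent series. Put $c=b_{-1}$. Comparing coefficients, we see that $\beta$ is cohomologous to $\varepsilon\wedge c$, and that $dc=-\varepsilon\wedge b_{-2}$. Thus $c$ is closed along the foliation associated with $\q^+\cap\ker\varepsilon$, and
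\begin{equation}\label{eq:one}
\Theta'(\ev\partial^jc)=1 .
\end{equation}
We show that this is impossible for large $j$.

\smallskip\noindent
\emph{Step 2: the derivative as an average of translates.}
Lift the foliation associated with $\q^+\cap\ker\varepsilon$ to a foliation $\mathcal G$ of $N\times U$ by the flat affine connection $dv+\omega\cdot v=0$. Lift $\F_{\q'}$ in the same way to a subfoliation $\mathcal G_0$. We regard $c$ as a closed leafwise form of $\mathcal G$ with values in $W\otimes R\otimes U^{\otimes j}$. It is polynomial in $v\in U$.

Choose a smooth function $\kappa\colon U\to(U^*)^{\otimes j}$, supported in the unit ball, such that $\int\kappa(v)p(v)\,dv$ is the $j$-th derivative of $p$ at $0$ for all $p\in P^n$. By averaging we may take $\kappa$ to be $O(U)$-equivariant. For $t\geq0$, the function $\kappa_t(v)=e^{-(j+u)t}\kappa(e^{-t}v)$ has the same moments. By \eqref{eq:conf}, the algebra $\q'$ acts on $U$ by skew-symmetric maps. So
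\[
I_t(b)=\int_U\langle\kappa_t(v),b(\cdot,v)\rangle\,dv
\]
is a chain map from leafwise forms of $\mathcal G_0$ to $C(\q',R)$. It satisfies $I_t(c)=\ev\partial^jc$.

Choose a linear section $v\mapsto\widetilde v$ of $V_{i+1}\to U$. Put $w=e^{-t\ad Z}\widetilde v$ and
\[
\psi_v^\tau=\varphi^Z_{-t}\circ\varphi^w_\tau\circ\varphi^Z_t,\qquad 0\leq\tau\leq1 .
\]
By \eqref{eq:flow}, the form $\omega$ takes the value $\widetilde v$ on the velocity of $\tau\mapsto\psi^\tau_v(x)$. Hence
\[
H_\tau(x,v)=\big(\psi_v^\tau(x),(1-\tau)v\big)
\]
is a homotopy along the leaves of $\mathcal G$ that starts at the identity. So $H_1^*c-c$ is exact along $\mathcal G_0$. Here the coefficients are transported along the homotopy, and this transport is trivial on $R\otimes U^{\otimes j}$. By \eqref{eq:one},
\begin{equation}\label{eq:two}
\Theta'(I_tH_1^*c)=1\qquad\text{for all } t\geq0 .
\end{equation}

\smallskip\noindent
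\emph{Step 3: the estimate.}
The form $H_1^*c$ involves only the values of $c$ on $N\times\{0\}$. For $|v|\leq e^t$ the vector $w$ is bounded. So $\psi^1_v$ is a composite of flows of uniformly bounded smooth vector fields, for a total time $2t+1$.

The path $\tau\mapsto\psi_v^\tau(x)$ is homotopic, with fixed ends, to the concatenation of these three flow lines. Since $W$ is flat on $N$, the transport in $W$ can be computed along the concatenation. A vector tangent to $\mathcal G_0$ has a $U$-component of size $O(|v|)$, and each derivative of $\psi^1_v$ in $v$ carries a factor $e^{-t}$. Gr\"onwall's inequality now gives
\[
\|H_1^*c(\cdot,v)\|_{C^k(N)}\leq C(c)\,e^{B_kt}\qquad(|v|\leq e^t).
\]
The exponent $B_k$ depends on $k$, on the flows and on $W$, but not on $j$ or $c$. Since $\int|\kappa_t|\,dv=O(e^{-jt})$, the left side of \eqref{eq:two} is $O(e^{(B_k-j)t})$. This is a contradiction for $j>B_k$.
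\end{proof}

\subsection{Proof of Theorem~\ref{thm:van}}
By the Leray spectral sequence it suffices to prove \eqref{A1} and \eqref{A2} on $N$. A rational representation $E$ of $\GL(V\otimes\C)$ of degree $k$ is an $\h$-module of weight $k$. Since $Z$ acts trivially on $\h/\p$, formulas \eqref{eq:HS}, \eqref{eq:neg} and Proposition~\ref{prop:pos} show that $H(\h,R)=0$ for every module whose weight has absolute value greater than $m_0$. Lemma~\ref{lem:poly} for $(\h,\g)$ then gives \eqref{A2}. Formula \eqref{eq:HS} for $\h\subset\g$ gives \eqref{A1} with any integer $m\geq m_0+\dim V$. \qed

\section{Determinants of admissible representations}

In this section $H^*(W)$ means $H^*(M;W)$. For a nonincreasing $p\in\Z^r$, let $E_p$ be the irreducible representation of $\GL_r(\C)$ with highest weight $p$. Put $\one=(1,\dots,1)$. For $I\subset\{1,\dots,r\}$, let $e_I$ be the sum of the standard basis vectors indexed by $I$.

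\subsection{A lemma on lattice points}
Given $\mathcal P\subset\Z^r$, call $q\in\Z^r$ \emph{simple} if there is exactly one $I$ with $q-e_I\in\mathcal P$.

\begin{lemma}\label{lem:lattice}
Suppose that the sum of the coordinates varies by at most $w\geq1$ on $\mathcal P$. For every $z\in\mathcal P$ and every linear form $\ell$ on $\R^r$, there is a simple point $q$ with $\ell(q)\geq\ell(z)$ and $|q-z|\leq b$. The constant $b$ depends only on $r$ and $w$.
\end{lemma}

\begin{proof}
An \emph{$I$-move} replaces $y\in\mathcal P$ by a point $y+e_I-e_J\in\mathcal P$ with $J\neq I$. If no $I$-move from $y$ exists, then $y+e_I$ is simple. A sequence of $I$-moves raises the coordinates in $I$ by a total amount $A$ and lowers the others by a total amount $B$. We have $|A-B|\leq w$, and the number of moves is at most $A+B$. In particular, at most $w$ successive $\emptyset$-moves lead to a simple point. Let $\ell_i$ be the coefficients of $\ell$. If all $\ell_i\leq0$, these moves prove the lemma.

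Otherwise normalize $\max\ell_i=1$. Among the $r+1$ numbers $2^{-j}/(w+1)$, $0\leq j\leq r$, choose $\theta$ so that no $\ell_i$ lies in $(\theta/2,\theta]$. Put $I=\{i\mid\ell_i>\theta\}$. A sequence of $I$-moves changes $\ell$ by at least
\[
\theta A-\theta B/2\geq\theta(A-w)/2 .
\]
Make $I$-moves from $z$ until none is possible or until $A\geq w+2w/\theta$. In the first case add $e_I$ to the final point. The result is simple, and the total change of $\ell$ is at least $1-\theta w/2>0$. In the second case $\ell$ has increased by at least $w$. Finish with $\emptyset$-moves, which lower $\ell$ by at most $w$. In both cases the distance traveled is bounded in terms of $r$ and $w$.
\end{proof}

\subsection{Nonvanishing near large powers of the determinant}

\begin{proposition}\label{prop:power}
Let $\X$ be an irreducible subvariety of $\Hom(\pi_1M,\Aff(\C^r))$ containing an admissible point $x_0$. Let $W$ be an algebraic family of finite dimensional representations over an irreducible variety $\mathcal T$, with $H^*(W)\neq0$ at the generic point. Then there is a constant $C$ with the following property. For every integer $L\geq1$ there are a finite dimensional complex representation $B$ and a highest weight $p$ such that $|p+L\one|\leq C\sqrt L$ and
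\[
H^*(W\otimes B\otimes E_p(V_x))\neq0
\]
at the generic point of $\mathcal T\times\X$.
\end{proposition}

\begin{proof}
Let $m$ be the constant of Definition~\ref{def:adm} for $x_0$ and one member of the family $W$. For an irreducible rational representation $R$ of $\GL_r(\C)$, put
\[
W_{R,p}=W\otimes R(V_{x_0})\otimes E_p(V_x),\qquad k(R,p)=\deg R+\deg E_p .
\]
We work at the generic point of $\mathcal T\times\X$, or at the generic point of $\mathcal T\times\X\times\X$ when a second variable $y$ occurs.

Let $P_y^n\subset P_y$ consist of the polynomials of degree less than $n$. Its graded pieces are the $\Sym^jV_y^*$ with $j<n$. Specialize $x$ and $y$ to $x_0$ and use semicontinuity. From \eqref{A1} we get
\[
H^*(W_{R,p}\otimes E(V_y))=0\qquad\text{if } |k(R,p)+\deg E|>m .
\]
Hence $P_y$ can be replaced in these cohomology groups by $P_y^n$ for large $n$. Applying semicontinuity to $P_y^n$, we get from \eqref{A1} and \eqref{A2}
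\begin{equation}\label{eq:slab}
H^*(W_{R,p}\otimes E(V_y)\otimes P_y)=0\qquad\text{if } |k(R,p)+\deg E|>m .
\end{equation}
Both statements also hold with $y$ replaced by $x$.

Let $\Sigma$ be the set of $p$ such that $H^*(W_{R,p})\neq0$ for some $R$. It contains $0$. Let $\mathcal P_R$ be the set of $p$ such that $H^*(W_{R,p}\otimes P_x)\neq0$. By \eqref{eq:slab}, the sum of the coordinates varies by at most $2m$ on $\mathcal P_R$.

\smallskip\noindent
\emph{Step 1: if $p\in\Sigma$, then $p-\one\in\mathcal P_R$ for some $R$.}
Choose $R$ of maximal degree with $H^*(W_{R,p})\neq0$. Then
\begin{equation}\label{eq:noup}
H^*(W_{R,p}\otimes\Sym^jV_y)=0\qquad\text{for } j\geq1,
\end{equation}
because this holds at $y=x_0$ by maximality.

The ring $\mathcal A=\Sym\C^r$ acts on the polynomials $P_y$ by differentiation. Let $\mathfrak m$ be its ideal of elements of positive degree. The minimal $\GL_r$-equivariant free resolution of $\mathcal A/\mathfrak m^n$ has terms $\mathcal A\otimes F_i$, $0\leq i\leq r$. Here $F_0=\C$, and all constituents of $F_i$ have degree at least $n$ for $i\geq1$.

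The Koszul complex shows that $\Tor^{\mathcal A}_i(P_y,\C)$ is $\Delta_y$ for $i=r$ and is zero otherwise. Filtering $\mathcal A/\mathfrak m^n$ by the powers of $\mathfrak m$, we obtain an exact sequence of $\pi_1M$-modules
\[
0\to K\to P_y\otimes F_r(V_y)\to\dots\to P_y\otimes F_1(V_y)\to P_y\to0 .
\]
The module $K$ has a filtration with graded pieces $\Sym^jV_y\otimes\Delta_y$ for $0\leq j<n$.

Tensor the sequence with $W_{R,p}\otimes\Delta_y^{-1}$ and take $n$ large. The terms involving $F_i$, $i\geq1$, are acyclic by \eqref{eq:slab}. By \eqref{eq:noup}, the first term has cohomology $H^*(W_{R,p})\neq0$. Hence
\[
H^*(W_{R,p}\otimes\Delta_y^{-1}\otimes P_y)\neq0 .
\]
Replace $P_y$ by a large truncation and specialize $y$ to $x$. Semicontinuity gives $p-\one\in\mathcal P_R$.

\smallskip\noindent
\emph{Step 2: simple points belong to $\Sigma$.}
Put $\varrho=(r-1,\dots,1,0)$. For a set $\mathcal S$ of highest weights, let $\mathcal S^\sharp$ be the set of all permutations of the vectors $p+\varrho$ with $p\in\mathcal S$. Points of $\mathcal S^\sharp$ have distinct coordinates. We claim that every point $q$ that is simple for $\mathcal P_R^\sharp$ lies in $\Sigma^\sharp$.

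Let $I$ be the unique set with $q-e_I\in\mathcal P_R^\sharp$. A transposition fixing $q$ would fix $I$, and hence $q-e_I$, which is impossible. So after a permutation we may assume that $q$ is strictly decreasing. Then $q-e_I$ is nonincreasing with distinct coordinates, so it is strictly decreasing too. Put $p=q-\varrho$.

Tensor the polynomial de Rham resolution
\[
0\to\C\to P_x\to P_x\otimes V_x^*\to\dots\to P_x\otimes\wedge^rV_x^*\to0
\]
with $W_{R,p}$. By Pieri's rule, $E_p\otimes\wedge^j(\C^r)^*$ is the sum of the $E_{p-e_J}$ over those $J$ with $|J|=j$ and $p-e_J$ nonincreasing. Since $q$ is simple, exactly one of the resulting terms $W_{R,p-e_J}\otimes P_x$ has nonzero cohomology. Hence $H^*(W_{R,p})\neq0$, which proves the claim.

\smallskip\noindent
\emph{Step 3: iteration.}
Let $z\in\Sigma^\sharp$. By Step~1, $z-\one\in\mathcal P_R^\sharp$ for some $R$. Apply Lemma~\ref{lem:lattice} at $z-\one$ with $w=2m$ and $\ell=-\langle z+(L-1)\one,\cdot\rangle$. By Step~2 we obtain $q\in\Sigma^\sharp$ with
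\[
|q+L\one|^2\leq|z+(L-1)\one|^2+b^2 .
\]
By induction, the squared distance from $-L\one$ to $\Sigma^\sharp$ is at most $|\varrho|^2+Lb^2$. This distance is invariant under permutations. So there is $p\in\Sigma$ with $|p+L\one|\leq C\sqrt L$, and we take $B=R(V_{x_0})$ for a corresponding $R$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:det}}
Consider the irreducible components $\X$ of the varieties $\Hom(\pi_1M,\Aff(\C^r))$, $r\geq1$, that contain an admissible point. There are countably many. Let $S(M)$ be spanned by all differences $\log|\Delta_x|-\log|\Delta_{x'}|$ with $x$ and $x'$ in the same such component. Then $\log|\Delta_x|$ is constant modulo $S(M)$ on each of them. So $\Lambda(M)$ has countable image modulo $S(M)$.

Two points $x,x'\in\X$ lie on an irreducible curve in $\X$. Let $\Gamma$ be its smooth projective model. Each $z\in\Gamma$ defines a class $\zeta_z=\ord_z\circ\Delta\in H^1(M;\R)$. Only finitely many of these are nonzero, and their sum is zero. If $c\in H_1(M;\R)$ annihilates every $\zeta_z$, then $\langle\log|\Delta|,c\rangle$ is harmonic on $\Gamma$, hence constant. So $\log|\Delta_x|-\log|\Delta_{x'}|$ is a linear combination of the $\zeta_z$. Since $\sum\zeta_z=0$, its coefficients can be taken positive. Thus every $\zeta\in S(M)$ has the form
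\[
\zeta=\sum_{i=1}^l c_i\,\ord\circ\Delta_{x_i(\tau)},\qquad c_i>0,
\]
where $x_i(\tau)$ is a $\C((\tau))$-point of one of our components $\X_i$.

Suppose that $\zeta$ is fiberwise nonsingular, with fiber $N$. Let $\Phi$ be the finite set given by Lemma~\ref{lem:nov} for $\zeta|_N$. Choose $C_0>0$ so that all entries of $V_{x_i(\tau)}(\gamma)^{\pm1}$ have order at least $-C_0$, for all $i$ and all $\gamma\in\Phi$. Choose $\eta>0$ with $\eta C_0\sum c_i<1$.

Apply Proposition~\ref{prop:power} successively to $\X_1,\dots,\X_l$, starting from the trivial representation. Each application takes the family produced by the previous one as $W$. Taking each $L_i$ large, we obtain a complex representation $B$ and highest weights $p_i$ such that the $\ell^1$ norm of $p_i+L_i\one$ is at most $\eta L_i$ and
\begin{equation}\label{eq:nonzero}
H^*\Big(B\otimes\bigotimes_iE_{p_i}(V_{x_i})\Big)\neq0
\end{equation}
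at the generic point of $\prod\X_i$. By semicontinuity, \eqref{eq:nonzero} also holds at the point $x_i=x_i(\tau^{c_i/L_i})$, which has values in the valued field of Hahn series in $\tau$.

At this point the coefficient representation is $\chi\otimes W'$, where
\[
\chi=\prod_i\Delta_{x_i}^{-L_i},\qquad W'=B\otimes\bigotimes_iE_{p_i+L_i\one}(V_{x_i}).
\]
The character $\chi$ has valuation $-\zeta$, which is at least $1$ on $\Phi$. The representation $E_{p_i+L_i\one}$ is a summand of a tensor product of at most $\eta L_i$ copies of $\C^r$ and its dual. So for $\gamma\in\Phi$ the entries of $W'(\gamma)$ have valuation at least $-\eta C_0\sum c_i>-1$. Lemma~\ref{lem:nov} gives $H^*(N;\chi\otimes W')=0$. Hence $H^*(M;\chi\otimes W')=0$, which contradicts \eqref{eq:nonzero}. \qed

\section{Invariance of tautness}

\subsection{Affine representations attached to a Lie algebra}
Let $\g$ be a real Lie algebra with radical $\mathfrak r$, and put $\s=[\g,\mathfrak r]$. The ideal $\s$ is nilpotent. The radical acts on $\s/[\s,\s]$ by operators that commute with the action of $\g$. We call its complex weights on this space the \emph{weights of $\g$}. There are at most $\dim\g$ of them, and $\Aut(\g)$ permutes them.

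Let $\mathbf A\subset\Aut(\g)$ be a subgroup that contains the inner automorphisms and fixes every weight. Let $\mathcal Q(\mathbf A)$ be the $\Q$-span of the homomorphisms $\log|\det|\colon\mathbf A\to\R$ on the $\mathbf A$-invariant subquotients of $\g$.

\begin{lemma}\label{lem:affine}
For each weight $\lambda$ with $\Real\lambda\neq0$ there is a real affine representation $x_\lambda$ of $\mathbf A$ such that
\begin{enumerate}
\item through the inner automorphisms, $\g$ maps onto an affine algebra $\h\ltimes V$ with $\h$ dilating, and
\item every $\psi\in\mathcal Q(\mathbf A)$ agrees on inner automorphisms with a rational linear combination of the $\log|\Delta_{x_\lambda}|$.
\end{enumerate}
\end{lemma}

\begin{proof}
The real primary component of $\s/[\s,\s]$ for $\{\lambda,\overline\lambda\}$ is an $\mathbf A$-invariant direct summand. Let $V=\s/\mathfrak k$ be an irreducible $\mathbf A$-quotient of it. The $\g$-socle of $V$ is $\mathbf A$-invariant, so $V$ is a semisimple $\g$-module. The image $\h$ of $\g$ in $\mathfrak{gl}(V)$ is therefore reductive. Its center is the image of $\mathfrak r$, so $\h$ is dilating.

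Choose $Z\in\mathfrak r$ with $\Real\lambda(Z)=1$. Then $\ad Z$ maps $\g/\mathfrak k$ into $V$ and is invertible on $V$. It follows that the subalgebras of $\g/\mathfrak k$ complementary to $V$ are exactly the centralizers of the elements of $Z+V$. The group $V$ permutes them simply transitively by conjugation. So they form an affine space over $V$. The group $\mathbf A$ acts on it affinely, and $\s$ acts by all translations. This defines $x_\lambda$ and proves (1).

Characters of $\g$ are determined by their restrictions to $\mathfrak r$. The weights of $\mathfrak r$ on $\g/\s$ are zero. Since $\s$ is nilpotent, the weights on $\s$ are sums of weights of $\g$. So the trace of $\mathfrak r$ on any subquotient is an integral combination of the $\Real\lambda$. The trace on $V$ is $(\dim V)\Real\lambda$. This proves (2).
\end{proof}

\subsection{A countable set of periods}
Let $\mathcal K$ be the set of real numbers $c$ with the following property: there are a closed connected manifold $M_1$ and an integral class $\chi$, represented by a nowhere vanishing closed $1$-form, such that $c\chi\in\Lambda(M_1)$. By Theorem~\ref{thm:det}, the line $\R\chi$ injects into $H^1(M_1;\R)/S(M_1)$. So each pair $(M_1,\chi)$ contributes countably many numbers. There are countably many such pairs up to diffeomorphism. Hence $\mathcal K$ is countable. It is stable under multiplication by $\Q$.

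Let $\Pi(M)\subset H^1(M;\R)$ be the countable set of classes all of whose periods lie in $\mathcal K$.

\begin{proposition}\label{prop:class}
Let $\F$ be a transversely parallelizable foliation of $M$ whose monodromy $\mu$ fixes every weight of the structure Lie algebra $\g$.
\begin{enumerate}
\item $\xi(\F)\in\Lambda(M)+\Pi(M)$.
\item If $\g$ is unimodular, then $\xi(\F)\in\Pi(M)$.
\item If $\g$ is not unimodular, then $\xi(\F)$ is fiberwise nonsingular.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\mathbf A\subset\Aut(\g)$ be the stabilizer of the weights, and let $N$ be a leaf closure. We first show that
\begin{equation}\label{eq:claim}
\psi\circ\mu\in\Pi(M)\quad\text{if $\psi\in\mathcal Q(\mathbf A)$ vanishes on inner automorphisms.}
\end{equation}
Let $\gamma\in\pi_1M$. The real Zariski closure of the group generated by $\mu(\gamma)$ is commutative and has finitely many components. So $\mu(\gamma)^n=\exp\delta$ for some $n\geq1$ and some derivation $\delta$ in the Lie algebra of this closure. This derivation preserves all $\mathbf A$-invariant subspaces of $\g$.

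Apply (F4) to $\gamma^n$ to get a diffeomorphism $f$ of $N$. Let $M_1$ be its mapping torus and $\chi$ the class of the fibration $M_1\to S^1$. The map $(x,\tau)\mapsto D(x)\exp(\tau\delta)$ is the developing map of a Lie foliation of $M_1$ with algebra $\g_1=\g\rtimes\R\delta$. Let $h_1$ be its holonomy.

The formula for $\psi$ in terms of subquotients of $\g$ defines an element $\psi_1\in\mathcal Q(\Ad G_1)$, where $G_1=G\rtimes\R$. We have $\psi_1(\Ad(g\exp\tau\delta))=\tau n\,\psi(\mu(\gamma))$ for $g\in G$. Hence
\[
\psi_1\circ\Ad\circ h_1=n\,\psi(\mu(\gamma))\,\chi .
\]
Apply Lemma~\ref{lem:affine} to $\g_1$, and Theorem~\ref{thm:van} with fiber $M_1$. They show that the left side lies in $\Lambda(M_1)$. So $\psi(\mu(\gamma))\in\mathcal K$, which proves \eqref{eq:claim}.

By Lemma~\ref{lem:affine}(2), on $\mathbf A$ we have
\[
\log|{\det}_{\g}|=\sum_\lambda r_\lambda\log|\Delta_{x_\lambda}|+\psi
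\]
with $r_\lambda\in\Q$ and $\psi$ as in \eqref{eq:claim}. By (F4) and Lemma~\ref{lem:affine}(1), each $x_\lambda\circ\mu$ satisfies the hypothesis of Theorem~\ref{thm:van} for the bundle of leaf closures. So it is admissible, and (1) follows from (F5). If $\g$ is unimodular, then \eqref{eq:claim} applies to $\log|{\det}_{\g}|$ itself, which gives (2). Otherwise $\xi(\F)|_N$ is represented by the nowhere vanishing closed form $\tr\ad(\omega)$, which gives (3).
\end{proof}

\subsection{Proof of Theorems~\ref{thm:main} and~\ref{thm:rigid}}
Joining two parameters by a smooth path, we may assume that $t\in[0,1]$. Trivialize the family of transverse orthonormal frame bundles over $[0,1]$, and take a connected component $M^1$. It carries a family of transversely parallelizable foliations.

Their structure Lie algebras have dimension at most $n=\dim M^1$. So for each $t$ the monodromy fixes the weights on a subgroup of $\pi_1M^1$ of index at most $n!$. The intersection of all subgroups of index at most $n!$ has finite index, since $\pi_1M^1$ is finitely generated. Let $M'$ be the corresponding cover, which does not depend on $t$. Proposition~\ref{prop:class} applies to all the lifted foliations on $M'$.

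Let $\xi_t\in H^1(M';\R)$ be their \'Alvarez classes. By (F3), $\xi_t$ is the image of $\xi(\F^t)$ under the injection $H^1(M;\R)\to H^1(M';\R)$. By (F2) it is continuous in $t$. By Proposition~\ref{prop:class}(1) and Theorem~\ref{thm:det}, it takes countably many values modulo $S(M')$. Therefore
\begin{equation}\label{eq:final}
\xi_t-\xi_0\in S(M')\qquad\text{for all } t .
\end{equation}
A nowhere vanishing closed $1$-form on $M$ pulls back to such a form on $M'$. So \eqref{eq:final} proves Theorem~\ref{thm:rigid}(1).

If all structure Lie algebras are unimodular, then $\xi_t$ is a path in the countable set $\Pi(M')$ by Proposition~\ref{prop:class}(2). So it is constant, which proves Theorem~\ref{thm:rigid}(2).

Finally suppose that $\F^0$ is taut. Then $\xi_0=0$, and $\xi_t\in S(M')$ for all $t$ by \eqref{eq:final}. Hence no $\xi_t$ is fiberwise nonsingular. By Proposition~\ref{prop:class}(3), every structure Lie algebra in the family is unimodular. Theorem~\ref{thm:rigid}(2) now gives $\xi(\F^t)=0$ for all $t$, and (F1) completes the proof of Theorem~\ref{thm:main}. \qed

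\section{Examples}

\subsection{Affine and abelian Lie foliations}
The Lie algebras with $[X,Y]=tY$ are isomorphic to the affine algebra of the line for $t\neq0$, and they degenerate to $\R^2$ at $t=0$. On a closed manifold, a Lie foliation modeled on the affine group is not taut, while a Lie $\R^2$-foliation is taut (see \cite[Proposition~6]{N12}). By Theorem~\ref{thm:main}, no smooth family of Riemannian foliations joins foliations of these two kinds. So this degeneration of Lie algebras is never realized by a smooth family of Lie foliations of a closed manifold. Nozawa proved this for $4$-manifolds and left higher dimensions open~\cite[Corollary~7]{N12}.

\subsection{Families with moving \'Alvarez class}
Meigniez~\cite{Me} constructed families of solvable Lie foliations along which the \'Alvarez class is not constant (see also~\cite{N12}). By \eqref{eq:final}, the subspace $S(M')$ is nonzero for these manifolds. Thus the unimodularity hypothesis in Theorem~\ref{thm:rigid}(2) cannot be omitted. By Theorem~\ref{thm:rigid}(1), the change of the \'Alvarez class in such a family is never the class of a nonsingular closed form, and by Theorem~\ref{thm:main} the class never reaches zero.

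\end{document}
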